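\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\rank}{rank}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Intersections of fixed subgroups]{Realising an intersection of fixed subgroups by products of the given automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a group of automorphisms of a free group $F_n$ contains an element with the same periodic subgroup as the whole group. The only obstruction comes from inner automorphisms. It follows, in every rank, that the fixed subgroups of automorphisms without non-trivial finite orbits intersect in the fixed subgroup of a single automorphism, which lies in the group they generate when the obstruction is absent. For an arbitrary family, $\max\{2,\lfloor\log_2(n+1)\rfloor\}$ elements of that group suffice, and this number is optimal.
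\end{abstract}

\subjclass[2020]{20E05, 20F28}
\keywords{Free group, automorphism, fixed subgroup, periodic subgroup}
\maketitle

\section{Introduction}

Throughout, $F=F_n$ is free of finite rank $n\ge2$.

\begin{dfn}
For $S\subseteq\Aut F$, write $\Fix S$ for the subgroup of elements fixed by every member of $S$. As in \cite{MV}, such subgroups are called \emph{auto-fixed}, and those of the form $\Fix\phi$ for one automorphism $\phi$ are called \emph{$1$-auto-fixed}. The \emph{periodic subgroup} $\Per G$ of a group $G\le\Aut F$ consists of the elements with finite $G$-orbit. We put $\Per\phi=\Per\langle\phi\rangle$, and call $\phi$ \emph{aperiodic} if $\Per\phi=\Fix\phi$.
\end{dfn}

If the members of $S$ are aperiodic, then $\Fix S=\Per\langle S\rangle$. Unipotent polynomially growing (UPG) automorphisms are aperiodic. So is every element of $\IA_n(3)$, the finite index subgroup of $\Aut F$ acting trivially on $H_1(F;\ZZ/3)$.

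Auto-fixed subgroups have rank at most $n$. This is due to Bestvina and Handel \cite{BH} for one automorphism, and to Dicks and Ventura \cite{DV} in general. Martino and Ventura \cite{MV} conjectured that every auto-fixed subgroup is $1$-auto-fixed, and proved it for subgroups of rank $n$. Martino \cite{Ma} proved it for subgroups of rank $n-1$, and hence for $n=3$. He also proved it when $\langle S\rangle$ consists of UPG automorphisms. In that case he found the new automorphism inside $\langle S\rangle$, provided that $\Fix S$ is non-cyclic and lies in no proper free factor.

We work in all ranks and look for the new automorphism inside $\langle S\rangle$. It need not exist: each inner automorphism fixes a non-trivial element, but no such element is fixed by all of them. The same thing can happen on a subgroup.

\begin{dfn}
An \emph{inner part} of a group $G$ acting on $F$ is a homomorphism $w\colon G\to F$ with non-abelian image such that $g(x)=w(g)\,x\,w(g)^{-1}$ for all $g\in G$ and $x\in w(G)$.
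\end{dfn}

Thus $G$ has an inner part exactly when it induces a non-abelian group of inner automorphisms on some invariant subgroup. For example, the automorphisms of $\langle x,y,z\rangle$ that fix $x,y$ and send $z$ into $z\langle x,y\rangle$ do so on $z\langle x,y\rangle z^{-1}$.

Our results are as follows.

\begin{enumerate}
\item (Theorem~\ref{one}.) A group $G\le\Aut F$ contains an element $\chi$ with $\Fix\chi=\Per\chi=\Per G$ if and only if no finite index subgroup of $G$ has an inner part. In particular, for $S\subseteq\IA_n(3)$ this condition on $G=\langle S\rangle$ is necessary and sufficient for $\Fix S=\Fix\chi$ to hold with $\chi\in\langle S\rangle$.
\item (Corollaries~\ref{periodic} and~\ref{martino}.) $\Per G$ is $1$-auto-fixed for every $G$. Hence the conjecture holds in every rank for all families of aperiodic automorphisms. Martino's theorems follow in a few lines, with the additional conclusion that $\chi\in\langle S\rangle$ if $\Fix S$ has rank at least $n-1$ and lies in no proper free factor.
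\item (Theorem~\ref{count}.) For arbitrary $S$, if $\Fix S$ has rank $r$, then it is the common fixed subgroup of
\[
\max\{2,\lfloor\log_2(n-r+1)\rfloor\}
\]
elements of $\langle S\rangle$. This is optimal for all $0\le r\le n-2$. Two elements suffice if the members of $S$ are aperiodic.
\end{enumerate}

The bounds for (3) that follow from \cite{MV,MV2} are linear in $n$. We do not decide the original conjecture, in which $\chi$ may lie outside $\langle S\rangle$, when $\Fix S\ne\Per\langle S\rangle$ and $2\le r\le n-2$.

The closest earlier results on choosing one element of a subgroup are those of Feighn and Handel \cite{FH} for abelian groups, of Clay and Uyanik \cite{CU} for atoroidal elements, and of Guerch \cite{Gu2} for polynomial growth. We use Guerch's theorems, with ping-pong on currents as in \cite{CU,Gu2}, to confine fixed elements to a subgroup on which growth is polynomial. There the Kolchin theorem of \cite{BFH} supplies a hierarchy of trees. The main step, Proposition~\ref{generic}, finds one element that detects simultaneous conjugacy throughout this hierarchy. Long test words serve a similar purpose for hyperbolic groups in \cite{BV}.

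\section{Preliminaries}

Every $S\subseteq\Aut F$ has a finite subset with the same fixed subgroup \cite[Corollary~4.2]{MV2}. Since their ranks are bounded, auto-fixed subgroups satisfy the ascending chain condition \cite{Ta}. Hence every $G\le\Aut F$ has a normal subgroup $A$ of finite index with $\Fix A=\Per G$. So $\Per G$ has rank at most $n$, and $G$ acts on it through a finite group. By \cite{DS}, $\Fix G$ is a free factor of $\Per G$.

We extend automorphisms of $F$ to $\widehat F=F*\langle s\rangle$ by fixing $s$. An element $x\in F$ is fixed if and only if the conjugacy class of $xs$ is. For automorphisms acting trivially on homology mod $3$, periodic conjugacy classes are fixed \cite[Theorem~II.4.1]{HM}. Thus the elements of $\IA_n(3)$ are aperiodic. For UPG automorphisms see \cite[Proposition~2.5]{Ma}.

Call a subset of a group \emph{thin} if it lies in a finite union of cosets of subgroups of infinite index. By Neumann's lemma \cite{Ne}, a coset of a finite index subgroup is never thin.

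\begin{lem}\label{cosets}
Let $g,g',a$ be elements of a group. If a finite union of cosets of subgroups misses $gg'$, then it misses $ga^kg'$ for all multiples $k$ of some $p\ge1$.
\end{lem}
\begin{proof}
For each coset, the set of $k$ for which it contains $ga^kg'$ is empty or is a coset of a subgroup of $\ZZ$, and does not contain $0$.
\end{proof}

Let $\Poly\phi$ be the set of elements of $\widehat F$ whose cyclic length grows polynomially under $\phi$. It is unchanged when $\phi$ is replaced by a non-zero power. It is the union of the conjugates of a finite malnormal family of finitely generated subgroups (\cite[Proposition~1.4]{Le}, \cite[Section~2.1]{Gu1}). These conjugates are the maximal subgroups contained in $\Poly\phi$: if $x,y\ne1$ lie in different ones, then by malnormality $x^ky^k$ lies in none for large $k$.

For $G\le\Aut F$ put $\Poly G=\bigcap_{\phi\in G}\Poly\phi$, and call $\phi\in G$ \emph{full} if $\Poly\phi=\Poly G$.

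\begin{thm}[{\cite[Theorem~1.1]{Gu2}}]\label{full}
Every $G\le\Aut F$ contains a full element.
\end{thm}

Let $D=D(G)$ be the intersection of $F$ with the maximal subgroup in $\Poly G$ that contains $s$. It is $G$-invariant, is finitely generated by Howson's theorem, and is unchanged on passing to a finite index subgroup of $G$. If $\phi$ is full, its periodic elements in $\widehat F$ form a subgroup in $\Poly G$ containing $s$. Therefore
\begin{equation}\label{inD}
\Per\phi\le D\qquad\text{for every full }\phi.
\end{equation}
Every element of $G$ has polynomial growth on $D$. Those acting trivially on $H_1(D;\ZZ/3)$ are UPG on $D$, that is, they are also unipotent on $H_1(D;\ZZ)$ \cite[Proposition~3.5]{BFH}. So we may choose the normal subgroup $A$ of finite index so that
\begin{equation}\label{chooseA}
\Fix A=\Per G,\qquad\text{and $A$ acts on $D$ by UPG automorphisms.}
\end{equation}

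Suppose that $\Poly G\ne\widehat F$, and let $\mathcal C$ be the cone of currents on $\widehat F$ relative to the corresponding malnormal family \cite{Gu1}. This is a cone of measures on which $G$ acts linearly and continuously, and its projectivisation $\PP\mathcal C$ is compact and metrisable. The mass of a suitable compact open set is a continuous linear function $\|\cdot\|$, positive on $\mathcal C\setminus\{0\}$. Each $x\notin\Poly G$ defines a current $\eta_x\ne0$. We have $g\eta_x=\eta_{g(x)}$, and $\|\eta_x\|$ is at most a constant times the cyclic length of $x$.

The next statement is the uniform version of \cite[Theorem~1.2]{Gu1}, proved in Section~5 of that paper. The cones are constructed in its Section~4.

\begin{thm}[\cite{Gu1}]\label{NS}
Let $\phi\in G$ be full. There are convex cones $C_+,C_-\subseteq\mathcal C$, meeting only in $0$, with the following properties.
\begin{enumerate}
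\item[(i)] $C_\pm$ is spanned by finitely many eigenvectors, with eigenvalues greater than $1$, of a positive power of $\phi^{\pm1}$.
\item[(ii)] If $Y\subseteq\PP\mathcal C\setminus\PP C_\mp$ is compact, then every neighbourhood of $\PP C_\pm$ contains $\phi^{\pm k}Y$ for all large $k$.
\end{enumerate}
\end{thm}

Some power of $\phi^{\pm1}$ at least doubles $\|\cdot\|$ on a neighbourhood of $\PP C_\pm$. Hence $\|\phi^{\pm k}\mu\|/\|\mu\|\to\infty$ uniformly on each $Y$ as in (ii). If $0\le\nu\le\mu\in C_\pm$, then $\|\phi^{\mp k}\nu\|\to0$, and so $\nu\in C_\pm$. Thus both cones are closed under passing to smaller currents.

Call $a\in G$ \emph{transverse} to $\phi$ if $aC_+\cap C_-=\{0\}$. If $\Poly G=\widehat F$, every element is full, and we call every element transverse. Given $a_1,\dots,a_m$, we shall use the words
\begin{equation}\label{word}
\chi_k=\phi^{k}a_1\,\phi^{2k}a_2\cdots\phi^{mk}a_m .
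\end{equation}

\begin{lem}\label{pingpong}
Let $\phi\in G$ be full.
\begin{enumerate}
\item[(i)] For each $a\in G$ there is $p\ge1$ such that $a^p$ and $a^{-p}$ are transverse.
\item[(ii)] If $a_1,\dots,a_m$ are transverse, then $\chi_k$ is full for all large $k$.
\item[(iii)] For $b,c\in G$, the set of elements of $G$ fixing a non-zero current of $bC_+\cup cC_-$ is thin.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\Poly G\ne\widehat F$.

(i) The cone $gC_+\cap C_-$ is closed under passing to smaller currents, so it is a face of both $gC_+$ and $C_-$. Thus $g$ fails to be transverse exactly when it takes a non-zero face of $C_+$ to a face of $C_-$. There are finitely many faces, so these $g$ form a finite union of cosets, which misses $1$. Apply Lemma~\ref{cosets}.

(ii) Choose neighbourhoods $U_\pm$ of $\PP C_\pm$ with $a_iU_+\cap U_-=\emptyset$ for all $i$. For large $j$, the map $\phi^{\pm j}$ sends the complement of $U_\mp$ into $U_\pm$, and multiplies $\|\cdot\|$ there by as large a factor as we wish. Let $k$ be large and $x\notin\Poly G$. If $a_m[\eta_x]\notin U_-$, then as we iterate $\chi_k$ on $\eta_x$, each factor $\phi^{ik}a_i$ lands in $U_+$ and at least doubles $\|\cdot\|$. Otherwise $[\eta_x]\notin U_+$. Then, as we iterate $\chi_k^{-1}$, each factor $a_i^{-1}\phi^{-ik}$ lands outside $U_+$ and at least doubles $\|\cdot\|$. In both cases $x\notin\Poly\chi_k$.

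(iii) Let $g$ fix $0\ne\mu\in bC_+$. The currents bounded by multiples of $\mu$ form a $g$-invariant face $C$ of $bC_+$. The set $\{\nu:0\le\nu\le\mu\}$ is $g$-invariant, bounded, and has non-empty interior in the span of $C$. So $g$ has determinant $\pm1$ on this span. The elements preserving $C$ with determinant $\pm1$ form a subgroup. By Theorem~\ref{NS}(i) it contains no positive power of $b\phi b^{-1}$, so it has infinite index. There are finitely many faces, and $cC_-$ is treated in the same way.
\end{proof}

\section{Unipotent extensions}

In this section $A$ is a finitely generated group.

\begin{dfn}
A \emph{unipotent extension} of $A$ is a split exact sequence
\[
1\to K\to E\xrightarrow{\ \pi\ }A\to1
\]
in which $K$ is free of finite rank and every element of $E$ acts on $K$ as a UPG automorphism. A \emph{section} is a homomorphism $\rho\colon A\to E$ with $\pi\rho=\mathrm{id}$.
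\end{dfn}

\begin{prop}[\cite{BFH}]\label{tree}
If $K\ne1$, then $E$ acts without inversions on a tree $T$ so that $K$ is free and transitive on the edges, and each vertex stabiliser $E_v$ is a unipotent extension of $A$ whose kernel $K_v$ has smaller rank than $K$.
\end{prop}
\begin{proof}
If $K\cong\ZZ$, then $E=K\times A$ acts on a line. Otherwise the Kolchin theorem \cite[Theorem~1.1]{BFH} represents the image of $E$ in $\mathrm{Out}(K)$ by upper triangular maps of a filtered graph. In the universal cover, collapse all edges except the lifts of the highest edge of the core. Then $E$ acts on the resulting tree $T$, and acts trivially on $K\backslash T$. Each $K_v$ is a proper free factor of $K$, so polynomial growth and unipotence pass to it.
\end{proof}

Fix such a tree. Each edge stabiliser $E_e$ maps isomorphically onto $A$, and so is the image of a section, the \emph{section of $e$}. We shall often use two consequences of the freeness of $K$ on edges. Two elements of $E$ with the same image in $A$ are equal if they agree on an edge. For $y\in K$, an element of $E_e$ fixes $ye$ if and only if it commutes with $y$.

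\begin{lem}\label{roots}
Let $g,g'\in E$ and $p\ge1$.
\begin{enumerate}
\item[(i)] If $\pi(g)=\pi(g')$ and $g^p=g'^p$, then $g=g'$.
\item[(ii)] Every point of $T$ fixed by $g^p$ is fixed by $g$.
\item[(iii)] No element of $E$ reverses a line. A line preserved by $g^p$ is preserved by $g$. An element preserving two distinct lines fixes both pointwise.
\end{enumerate}
\end{lem}
\begin{proof}
We induct on the rank of $K$, statement (i) being trivial for $K=1$. Suppose that $g$ fixes a vertex $v$ and $g^p$ fixes an edge $e$ at $v$. The element of $E_e$ lying over $\pi(g)$ has $p$th power $g^p$, so it equals $g$, by (i) for $E_v$. Repeating this along a geodesic gives (ii).

For (i), if $g^p$ is hyperbolic, then $g$ and $g'$ agree on its axis and so are equal. Otherwise they fix a common vertex by (ii), and induction applies.

For (iii), a hyperbolic element preserves no line but its axis. If $g$ is elliptic and $g^p$ preserves a line, then $g^{2p}$ fixes it pointwise, and so does $g$ by (ii).
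\end{proof}

Write $Z(X)$ for the pointwise stabiliser in $E$ of a subtree $X$.

\begin{lem}\label{axes}
\begin{enumerate}
\item[(i)] The groups $Z(X)$, for subtrees $X$ containing an edge, satisfy the descending chain condition.
\item[(ii)] Let $L,L'$ be axes of hyperbolic elements of $E$. There is $R$ such that every segment of $L$ of length $R$ has pointwise stabiliser $Z(L)$, and any $E$-translates of $L$ and $L'$ sharing a segment of length $R$ are equal.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A descending chain of such groups lies in some $E_e$. Each term is the centraliser in $E_e$ of a subset of $K$, and is therefore determined by its own centraliser in $K$. These centralisers form an ascending chain of auto-fixed subgroups of $K$.

(ii) Take $g,g'$ with axes $L,L'$ and, after passing to powers, the same translation length $\ell$. By (i), some segment of $L$ has pointwise stabiliser $Z(L)$. Since $g$ normalises $Z(L)$, so does every segment of $L$ of some length $R_0$. Put $R=R_0+\ell$. Suppose that a translate of $L'$ shares a segment of length $R$ with $L$. It is the axis of a conjugate $g''$ of $g'^{\pm1}$ moving in the same direction as $g$. Then $g''^{-1}g$ fixes a segment of $L$ of length $R_0$, and so lies in $Z(L)$. Hence $g''$ preserves $L$, which must be its axis.
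\end{proof}

In a tree, a bi-infinite concatenation of segments of length greater than $2C$, with consecutive overlaps of length at most $C$, straightens to a line when the overlaps are deleted. We apply this to the word \eqref{word}, with $\phi,a_i\in A$. For $i\in\ZZ$ let $n_i\in\{1,\dots,m\}$ be congruent to $i$ modulo $m$, and put
\[
a_i=a_{n_i},\qquad p_1=1,\qquad p_{i+1}=p_i\,\phi^{n_ik}a_i .
\]
Thus $p_{i+m}=\chi_kp_i$. Terms $O(1)$ are bounded independently of $k$.

\begin{lem}\label{broken}
Let $\rho$ be a section such that $\rho(\phi)$ is hyperbolic, with oriented axis $L$ and translation length $\ell$. Put $L_i=\rho(p_i)L$. For large $k$, the element $\rho(\chi_k)$ is hyperbolic with translation length $k\ell m(m+1)/2+O(1)$. Its axis $M$ runs in order through positively oriented segments $J_i\subseteq L_i$ of length $n_ik\ell+O(1)$, separated by gaps of length $O(1)$. If no $\rho(a_i)$ preserves $L$, then $L_i\cap M$ lies within $O(1)$ of $J_i$.
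\end{lem}
\begin{proof}
Fix $o\in L$. Up to $O(1)$ at its end, $[\rho(p_i)o,\rho(p_{i+1})o]$ is a segment of $L_i$ of length $n_ik\ell$. No $\rho(a_i)$ takes the attracting end of $L$ to the repelling end, since by Lemma~\ref{axes} it would then reverse $L$. So consecutive segments overlap by $O(1)$, and their concatenation straightens to $M$. For the last statement, $L_i\cap L_{i\pm1}$ has bounded length by Lemma~\ref{axes}.
\end{proof}

Call a section $\rho$ \emph{active} if $\rho(A)$ fixes no vertex. Since $A$ is finitely generated, $\rho(A)$ then contains hyperbolic elements, and the union $T_\rho$ of their axes is its minimal subtree. Put $Z_\rho=Z(T_\rho)$, which is normalised by $\rho(A)$. Call $\rho$ \emph{linear} if $T_\rho$ is a line. In that case, orienting $T_\rho$ gives a non-zero translation homomorphism $t_\rho\colon A\to\ZZ$. If $\rho$ is active and not linear, then by Lemma~\ref{roots}(iii) the stabiliser of any line has infinite index in $\rho(A)$.

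\begin{lem}\label{centraliser}
Let $\rho$ be active.
\begin{enumerate}
\item[(i)] If $\pi(Z_\rho)\ne A$, there is a non-zero homomorphism $h_\rho\colon A\to\ZZ$ vanishing on $\pi(Z_\rho)$.
\item[(ii)] Let $\rho(\chi)$ be hyperbolic with axis $L$. Suppose that $Z(L)=Z_\rho$, and that $h_\rho(\chi)\ne0$ if $\pi(Z_\rho)\ne A$. If some $x\in K$ commutes with $\rho(\chi)$ but not with $\rho(A)$, then the action of $A$ on $K$ through $\rho$ has an inner part.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $e$ be an edge of $T_\rho$. As $Z_\rho\ne E_e$, some $g\in E_e$ moves an edge $ye$ of $T_\rho$, where $y\in K$. Under conjugation, $Z_\rho$ fixes $y$ and $g$ does not. Let $u=y^{-1}gyg^{-1}$ lie in $\gamma_cK\setminus\gamma_{c+1}K$, in the lower central series. The image of $y^{-1}g^pyg^{-p}$ in the free abelian group $\gamma_cK/\gamma_{c+1}K$ is $(1+g+\dots+g^{p-1})u$. This is non-zero, because $g$ is unipotent there. So the image of $y$ in $K/\gamma_{c+1}K$ has an infinite orbit.

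The group $E_e\cong A$ is unipotent on each lower central factor. It therefore stabilises a finite central series of $K/\gamma_{c+1}K$, and acts on this quotient through a finitely generated nilpotent group. In such a group, every subgroup of infinite index is killed by a non-zero homomorphism to $\ZZ$. Apply this to the stabiliser of the image of $y$.

(ii) The stabiliser of $L$ in $K$ acts faithfully on $L$ by translations, so it is cyclic, and it contains $x\ne1$. Hence $\rho(\chi)^px^q\in Z_\rho$ for some $p\ge1$ and $q\in\ZZ$. So $\chi^p\in\pi(Z_\rho)$, which forces $\pi(Z_\rho)=A$.

Write $\rho(a)=w(a)z(a)$ with $w(a)\in K$ and $z(a)\in Z_\rho$. The element $w(a)$ normalises $Z_\rho$, and centralises it because $K\cap Z_\rho=1$. Hence $w$ is a homomorphism, and $\rho(a)$ acts on $w(A)$ as conjugation by $w(a)$. If $w(A)$ were abelian, $\rho(A)$ would centralise $w(\chi)$. This element translates $L$, so it has a non-trivial power in common with $x$. Then $\rho(A)$ would centralise $x$, contrary to hypothesis.
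\end{proof}

The next lemma is needed only for groups $G$ that are not finitely generated.

\begin{lem}\label{finite}
Let $A$ act on $K$ through a section $\rho$, with fixed subgroup $P$. There are finitely many inner parts $A\to K$ up to conjugation by $P$.
\end{lem}
\begin{proof}
Induct on the rank of $K$, and let $w$ be an inner part. If $w(A)$ fixes a vertex $v$, then $v$ is unique, so $\rho(A)$ fixes $v$ and $w$ is an inner part for $E_v$. The vertices fixed by $\rho(A)$ form at most two $P$-orbits, since if $\rho(A)$ fixes an edge $e$, its fixed edges are the $ye$ with $y\in P$. So induction accounts for these $w$.

Otherwise $w(A)$ contains hyperbolic elements, and these have at least two axes because $w(A)$ is not cyclic. The element $w(a)^{-1}\rho(a)$ centralises $w(A)$, so it fixes all these axes pointwise, by Lemma~\ref{roots}(iii). Thus $w(a)$ and $\rho(a)$ agree on the minimal subtree of $w(A)$, which is therefore $T_\rho$. This determines $w$.
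\end{proof}

\section{Generic elements}

In this section $A\le\Aut F$ is finitely generated and acts on $D=D(A)$ by UPG automorphisms. Let $\rho_0$ be the standard section of $D\rtimes A$.

We construct a finite list of pairs $(E,\Sigma)$, called the \emph{hierarchy}, in which $E\le D\rtimes A$ is a unipotent extension and $\Sigma$ is a finite set of sections of $E$. Start with $(D\rtimes A,\{\rho_0\})$. Given $(E,\Sigma)$ with $K\ne1$, choose a tree by Proposition~\ref{tree}. For one vertex $v$ in each $K$-orbit, add the pair $(E_v,\Sigma_v)$, where $\Sigma_v$ consists of
\begin{itemize}
\item the section of one edge from each $K_v$-orbit of edges at $v$, and
\item for each $\rho\in\Sigma$ having a $K$-conjugate that fixes $v$, one such conjugate.
\end{itemize}
The process stops because the ranks decrease.

\begin{lem}\label{descent}
Let $B\le A$ be such that $\rho(B)$ contains a hyperbolic element for every active section $\rho$ in the hierarchy. Suppose that $D\cap\Fix B\ne\Fix A$. Then there are a pair $(E,\Sigma)$, active sections $\rho,\sigma\in\Sigma$ and $x\in K$ such that $\rho$ and $x\sigma x^{-1}$ are distinct but agree on $B$, and $\rho$ is $D$-conjugate to $\rho_0$.
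\end{lem}
\begin{proof}
By \eqref{inD} we have $\Fix A\le D$, so some $x\in D$ is fixed by $B$ but not by $A$. Then $\rho_0$ and $x\rho_0x^{-1}$ are distinct and agree on $B$.

Suppose inductively that $\rho\ne\sigma$ are $K$-conjugates of members of some $\Sigma$, that they agree on $B$, and that $\rho$ is $D$-conjugate to $\rho_0$. Necessarily $K\ne1$. If one of them is active, then $\rho(B)=\sigma(B)$ contains a hyperbolic element, so both are. We then finish by conjugating both so that $\rho\in\Sigma$.

Otherwise, say that a section is \emph{marked} at a vertex $u$ if some element of $K$ takes $u$ to a chosen vertex $v$ and conjugates the section into $\Sigma_v$. The sections $\rho$ and $\sigma$ are marked at some vertices $u$ and $u'$, and the section of an edge is marked at both its ends. The group $\rho(B)=\sigma(B)$ fixes $[u,u']$, so the sections of the edges of this path all agree with $\rho$ on $B$. List $\rho$, then these sections in order, then $\sigma$. Consecutive terms are marked at a common vertex. Hence $\rho$ and the first term different from it are marked at a common vertex. Conjugating that vertex to a chosen vertex $v$ reproduces the situation in $(E_v,\Sigma_v)$.
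\end{proof}

Fix a finite set $\mathcal H$ of non-zero homomorphisms $A\to\ZZ$. We require it to contain all the $h_\rho$ and $t_\rho$ arising in the hierarchy, and those $t_\rho\pm t_\sigma$ that are non-zero.

\begin{dfn}
An element $\phi\in A$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] $\phi$ is full.
\item[(G2)] $h(\phi)\ne0$ for all $h\in\mathcal H$.
\item[(G3)] For every active $\rho$ in the hierarchy, $\rho(\phi)$ is hyperbolic and its axis has pointwise stabiliser $Z_\rho$.
\item[(G4)] If $\rho,\sigma$ are active sections in the same $\Sigma$, and $\rho(\phi),\sigma(\phi)$ are $K$-conjugate, then $\rho,\sigma$ are $K$-conjugate.
\end{enumerate}
\end{dfn}

\begin{prop}\label{generic}
Generic elements exist. If $A$ is normal of finite index in $G\le\Aut F$, there is $\phi\in A$ all of whose $G$-conjugates are generic.
\end{prop}
\begin{proof}
\textbf{Step 1: conditions (G1)--(G3).} Start with a full element $\phi$, and consider replacing it by $\phi^ka$, with $a$ transverse and $k$ large. The new element is full by Lemma~\ref{pingpong}, and any inequality $h(\phi)\ne0$ persists. If $\rho(\phi)$ is hyperbolic with axis $L$, then by Lemmas~\ref{broken} and~\ref{axes}, $\rho(\phi^ka)$ is hyperbolic and its axis $M$ satisfies
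\begin{equation}\label{shrink}
Z(M)\le Z(L)\cap\rho(a)^{-1}Z(L)\rho(a).
\end{equation}
So nothing already achieved is lost. We show that each failure can be improved, using Lemma~\ref{pingpong}(i) to make $a^{\pm1}$ transverse by passing to a power.

If $h(\phi)=0$, take $a$ with $h(a)\ne0$.

If $\rho$ is active and $\rho(\phi)$ fixes a vertex $o$, take $a$ with $\rho(a)$ hyperbolic. Whenever $\rho(\phi^ka)$ is elliptic, it fixes the midpoint of $[\rho(a)^{-1}o,o]$. If this happened for two values of $k$, the midpoint would be fixed by $\rho(\phi)$, by Lemma~\ref{roots}(ii), and hence by $\rho(a)$. So $\rho(\phi^ka)$ is hyperbolic for large $k$.

If $Z(L)\ne Z_\rho$, take $a$ such that $\rho(a)$ is hyperbolic and $Z(L)$ does not fix its axis pointwise. Then $\rho(a)$ does not normalise $Z(L)$, for otherwise the fixed subtree of $Z(L)$ would be $\rho(a)$-invariant and would contain that axis. After inverting $a$ if necessary, \eqref{shrink} gives $Z(M)<Z(L)$.

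By Lemma~\ref{axes}(i), finitely many replacements achieve (G1)--(G3).

\medskip
\textbf{Step 2: condition (G4).} Let $\phi$ satisfy (G1)--(G3). Let $W$ be the set of $a\in A$ such that, for some non-linear active $\rho$ in the hierarchy, $\rho(a)$ preserves the axis of $\rho(\phi)$. This set is thin. Any $g\in A$ equals $(gu)u^{-1}$ with $u\notin W\cup g^{-1}W$, so $A$ has a non-empty finite generating set disjoint from $W$. Replace each generator by a transverse positive power. The resulting set $U$ is still disjoint from $W$, by Lemma~\ref{roots}(iii). Two sections that agree on $U$ are equal, by Lemma~\ref{roots}(i).

Choose $a_1,\dots,a_m\in U$ so that every element of $U\times U$ occurs as some $(a_i,a_{i+1})$, and define $\chi_k$ by \eqref{word}. As in Step~1, $\chi_k$ satisfies (G1)--(G3) for large $k$. Let $\rho,\sigma\in\Sigma$ be active, and suppose that for infinitely many $k$ there is $x_k\in K$ with
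\[
\rho(\chi_k)=x_k\,\sigma(\chi_k)\,x_k^{-1}.
\]
There are finitely many pairs $\rho,\sigma$, so it suffices to show that $\rho$ and $\sigma$ are $K$-conjugate. Below, $k$ is large and belongs to this infinite set. We use the notation of Lemma~\ref{broken} for $\rho$, and the same notation with primes for $\sigma$. Thus $x_kM'=M$.

\smallskip
\emph{Case 1: one of the sections, say $\rho$, is linear.} Here $M=L$. The line $M'=x_k^{-1}L$ has long overlaps with $L'_1$ and $L'_2$, so it equals both, by Lemma~\ref{axes}. Hence $\sigma(a_1)L'=L'$, and $\sigma$ is linear as $a_1\notin W$. The sections $\rho$ and $x_k\sigma x_k^{-1}$ both preserve $L$. The difference of their translation homomorphisms is $t_\rho\pm t_\sigma$. It vanishes at $\chi_k$, so it is zero by (G2). The two sections therefore act identically on $L$, and are equal.

\smallskip
\emph{Case 2: neither section is linear.} Comparing translation lengths gives $\ell=\ell'$. Each $x_kJ'_i$ overlaps some $J_{f(i)}$ in length at least $k\ell/3$. By Lemma~\ref{axes}, $x_kL'_i=L_{f(i)}$, and so $x_k(L'_i\cap M')=L_{f(i)}\cap M$. The lengths of these segments give $n_{f(i)}=n_i$, and their positions give $f(i+1)=f(i)+1$. So $f(i)=i+jm$ for some integer $j=j(k)$. Put
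\[
g=\rho(\chi_k)^{-j}x_k,\qquad g_i=\rho(p_i)^{-1}g\,\sigma(p_i),\qquad Z=Z_\rho=Z(L).
\]
Each $g_i$ takes $L'$ to $L$ preserving orientation, and $g_1=g$. Since $\ell=\ell'$, we have $\rho(\phi)^{-1}g_i\sigma(\phi)\in Zg_i$. Since $\rho(A)$ normalises $Z$, it follows that
\begin{equation}\label{recursion}
Zg_{i+1}=Z\,\rho(a_i)^{-1}g_i\,\sigma(a_i).
\end{equation}
Recall that $Z$ fixes $T_\rho$ pointwise. By \eqref{recursion}, $g_i$ takes the pair of lines $(L',\sigma(a_i)L')$ to $(L,\rho(a_i)L)$, and $g_{i+1}$ takes $(L',\sigma(a_i)^{-1}L')$ to $(L,\rho(a_i)^{-1}L)$. An element preserving $L$ and a second line lies in $Z$. So each of the cosets $Zg_i$ and $Zg_{i+1}$ is determined by the element $a_i\in U$ alone, independently of $i$ and $k$. As every ordered pair in $U$ occurs consecutively, all these cosets coincide. Thus $Zg$ is independent of $k$, and
\[
\rho(a)^{-1}g\,\sigma(a)\in Zg\qquad\text{for all }a\in U.
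\]

We claim that $Zg$ meets $K$. This is clear if $\pi(Z)=A$. Otherwise $h_\rho(\pi(g))=-j\,h_\rho(\chi_k)$ is independent of $k$, while $|h_\rho(\chi_k)|\to\infty$ by (G2). So $j=0$ for large $k$, and $g=x_k\in K$.

Take $x\in Zg\cap K$. For $a\in U$ we have $\rho(a)^{-1}x\sigma(a)x^{-1}\in Z\cap K=1$. Hence $\rho=x\sigma x^{-1}$.

\medskip
\textbf{Step 3: conjugates.} Conditions (G1)--(G4) are invariant under conjugation by $A$, and (G1) is invariant under conjugation by $G$. Steps~1 and~2 apply to any finite list of unipotent extensions with trees and sections. For $t$ in a transversal of $A$ in $G$, conditions (G2)--(G4) for $t\phi t^{-1}$ are the same conditions for $\phi$, with the hierarchy and $\mathcal H$ twisted by the automorphism $a\mapsto tat^{-1}$ of $A$. Apply Steps~1 and~2 to the union of these twisted lists.
\end{proof}

\section{The case of a single automorphism}

\begin{thm}\label{one}
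For any subgroup $G\le\Aut F_n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Per\chi=\Per G$ for some $\chi\in G$.
\item[(ii)] $\Fix\chi=\Per\chi=\Per G$ for some $\chi\in G$.
\item[(iii)] No finite index subgroup of $G$ has an inner part.
\end{enumerate}
If $G\le\IA_n(3)$, they hold if and only if $\Fix G=\Fix\chi$ for some $\chi\in G$.
\end{thm}
\begin{proof}
Clearly (ii) implies (i), and the last statement follows from aperiodicity.

Let $w$ be an inner part of a finite index subgroup $G'$, and let $\chi\in G$. Take $p\ge1$ with $\chi^p\in G'$, and $1\ne x\in w(G')$ commuting with $w(\chi^p)$. Then $x\in\Per\chi$. But the $G'$-orbit of $x$ is its conjugacy class in the non-abelian free group $w(G')$, which is infinite. So (i) implies (iii).

Now suppose that (ii) fails, and take $A$ as in \eqref{chooseA}. We show that $A$ has an inner part. Put $P=\Fix A$. Write $A$ as the union of finitely generated subgroups $A_1\le A_2\le\cdots$, where $A_1$ contains a full element of $A$ and $\Fix A_1=P$. Then $D(A_j)=D$ for all $j$.

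Let $\chi\in A_j$ be generic. By \eqref{inD}, and since $\chi$ is UPG on $D$, we have $\Per\chi=\Fix\chi\le D$. As (ii) fails, $\Fix\chi\ne P$, so Lemma~\ref{descent} applies with $B=\langle\chi\rangle$. By (G4) the two sections it provides are $K$-conjugate. So some element of $K$ commutes with $\rho(\chi)$ but not with $\rho(A_j)$, where $\rho$ is active and $D$-conjugate to $\rho_0$. By Lemma~\ref{centraliser}(ii), the set $W_j$ of inner parts $A_j\to D$ is non-empty. By Lemma~\ref{finite}, it has finitely many $P$-orbits.

If $w\in W_j$, then $w(A_1)$ is non-abelian. Otherwise it would commute with some $1\ne x\in w(A_j)$. This $x$ would be fixed by $A_1$, hence by $A_j$, and so would be central in $w(A_j)$, which is impossible. Restriction therefore gives $P$-equivariant maps $W_{j+1}\to W_j$. K\"onig's lemma provides a compatible sequence of orbits. Each of these maps onto the previous one, so there is a compatible sequence $w_j\in W_j$. Its union is an inner part of $A$.
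\end{proof}

We next give a situation in which inner parts cannot occur. Relative JSJ decompositions were applied to fixed subgroups in \cite[Section~8]{GL}, and to the related notion of algebraic closure in \cite{OV}. We need the following facts from \cite[Sections~3 and~4]{GL}. Let $F$ be freely indecomposable relative to a finite family of finitely generated subgroups, and let $\Lambda\le\Aut F$ act on each member of the family as conjugations by elements of $F$. The canonical relative JSJ tree, which may be a point, is $\Lambda$-invariant and has infinite cyclic edge stabilisers, and the members of the family are elliptic in it. A vertex $v$ fixed by a non-abelian member is rigid, and a finite index subgroup of $\Lambda$ acts on its stabiliser $F_v$ as conjugations by elements of $F$.

\begin{prop}\label{filling}
If $\Per G$ lies in no proper free factor of $F$, then no finite index subgroup of $G$ has an inner part.
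\end{prop}
\begin{proof}
Inner parts restrict to inner parts of finite index subgroups. So if the statement fails, there is a $2$-generated $\Lambda\le G$ which fixes $P=\Per G$ pointwise and has an inner part $w$. Take the JSJ tree relative to $\{P,w(\Lambda)\}$. The group $w(\Lambda)$ fixes a unique vertex $v$, so $\Lambda$ fixes $v$. Each element $g$ of a finite index subgroup $\Lambda'\le\Lambda$ acts on $F_v$ as a conjugation. The conjugator is $w(g)$, since $w(\Lambda)$ has trivial centraliser.

Either $P\le F_v$, or $\Lambda$ fixes the first edge of the path from $v$ to the fixed subtree of $P$. In both cases $\Lambda'$ preserves an infinite cyclic subgroup of $F_v$. Then $w(\Lambda')$ normalises this subgroup and so is cyclic, a contradiction.
\end{proof}

\begin{cor}\label{periodic}
For every $G\le\Aut F_n$ there is $\chi\in\Aut F_n$ with $\Fix\chi=\Per G$. If $\Per G$ lies in no proper free factor, one can take $\chi\in G$.
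\end{cor}
\begin{proof}
The second statement follows from Theorem~\ref{one} and Proposition~\ref{filling}. We deduce the first as in \cite[Corollary~3.17]{Ma}. If $\Per G$ is trivial, invert a basis. If it is infinite cyclic, it is maximal cyclic, and we conjugate by a generator. Otherwise let $F'$ be the smallest free factor containing $\Per G$. It is $G$-invariant, so the second statement applies to the restriction of $G$ to $F'$. Extend the resulting automorphism to $F$ by inverting a basis of a complementary free factor.
\end{proof}

\begin{cor}\label{martino}
Let $S\subseteq\Aut F_n$ and $H=\Fix S$. Suppose that the members of $S$ are aperiodic, or that $\rank H\ge n-1$. Then $H=\Fix\chi$ for some $\chi\in\Aut F_n$. If $H$ lies in no proper free factor, one can take $\chi\in\langle S\rangle$.
\end{cor}
\begin{proof}
Let $G=\langle S\rangle$, and write $P=\Per G=\Fix\theta$ by Corollary~\ref{periodic}. If $H=P$, as happens in the aperiodic case, we are done. Otherwise take $\alpha\in G$ acting non-trivially on $P$. By \cite[Lemma~3.1]{MV}, there is $k$ such that $\Fix\alpha\cap\Fix\theta$ is a free factor of $\Fix\chi$, where $\chi=\alpha\theta^k$. Now $H$ is a free factor of $P$, hence of $\Fix\alpha\cap P$, and hence of $\Fix\chi$. Since $\chi$ agrees with $\alpha$ on $P$, the subgroup $\Fix\chi$ is a proper free factor of $\Per\chi$. So its rank is at most $n-1$, and $\Fix\chi=H$.
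\end{proof}

Trivial and maximal cyclic subgroups are $1$-auto-fixed, so this recovers Martino's theorem for $F_3$, as well as his theorem on UPG groups.

\section{Arbitrary families}

With two automorphisms, inner parts are no obstacle, and we can also prescribe the action on the periodic subgroup.

\begin{thm}\label{two}
Let $G\le\Aut F$ be finitely generated and let $\alpha,\beta\in G$. There are $\chi,\psi\in G$, agreeing on $\Per G$ with $\alpha,\beta$ respectively, such that $\Fix\chi\cap\Fix\psi\le\Per G$.
\end{thm}
\begin{proof}
Take $A$ as in \eqref{chooseA}, with a hierarchy. We may replace $G$ by $\langle A,\alpha,\beta\rangle$, so that $\alpha,\beta$ generate the finite group $Q=G/A$. We shall take
\[
\chi=a\phi^ka',\qquad\psi=b\phi^lb',\qquad\text{with }\phi,a,b\in A,\quad a'\in\alpha A,\quad b'\in\beta A .
\]
These act on $\Per G$ as required. Put $B=\langle\chi,\psi\rangle\cap A$. It suffices to arrange that $\Fix\chi\cap\Fix\psi\le D$ and $D\cap\Fix B=\Fix A$.

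\medskip
\textbf{Step 1: the choice of $\phi$.} We use Gasch\"utz's description of the relation module. Let $R=\QQ[Q]$, and let $V\le R^2$ be the space of $1$-cycles of the Cayley graph of $Q$ with respect to $\alpha,\beta$. The exact sequence $0\to V\to R^2\to R\to\QQ\to0$ and semisimplicity give $V\cong R\oplus\QQ$ as left modules. So some word $\gamma$ in two letters, trivial in $Q$, traces an integral cycle $(c,c')$ with zero left annihilator. By semisimplicity again, $cR+c'R=R$.

The ring $\ZZ[Q]$ acts on the abelianisation of $A$. For each linear $\rho$, at least one of the homomorphisms $t_\rho\circ c$ and $t_\rho\circ c'$ is therefore non-zero. Add the non-zero ones to $\mathcal H$. By Proposition~\ref{generic}, choose $\phi$ so that all its $G$-conjugates are generic. Whatever $a,a',b,b'$ are, we have $\gamma(\chi,\psi)\in B$ and
\begin{equation}\label{affine}
t_\rho(\gamma(\chi,\psi))=k\,t_\rho(c\phi)+l\,t_\rho(c'\phi)+t_\rho(\gamma(aa',bb')).
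\end{equation}
This is a non-constant affine function of $(k,l)$.

\medskip
\textbf{Step 2: the remaining choices.} Given a non-linear active section $\rho$ in the hierarchy and $g\in G$, let $L(g)$ be the oriented axis of $\rho(g\phi g^{-1})$. Thus $L(ug)=\rho(u)L(g)$ for $u\in A$. We require, for all such $\rho$ and $g$, that
\begin{equation}\label{four}
L(ga),\quad L(gb),\quad L(ga'^{-1}),\quad L(gb'^{-1})\quad\text{are distinct.}
\end{equation}
It is enough to check this for $g$ in a transversal of $A$. Choose $a',b,b',a$ in this order. Since line stabilisers have infinite index, each choice need only avoid a thin set.

Suppose that $\Poly G\ne\widehat F$. By Lemma~\ref{pingpong}(iii), the elements fixing a non-zero current of $bC_+\cup b'^{-1}C_-$ lie in a finite union of cosets of subgroups of infinite index. When choosing $a$, we also keep $aa'$ outside this union. By Lemma~\ref{cosets}, $\chi$ lies outside it for arbitrarily large $k$. Fix such a $k$. The compact set
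\[
Y=\{[\mu]\in\PP\mathcal C:\chi\mu=\mu\}
\]
is disjoint from $b\,\PP C_+$ and $b'^{-1}\PP C_-$. By Theorem~\ref{NS}, $\phi^lb'Y\cap b^{-1}Y=\emptyset$ for all large $l$. That is, $\psi Y\cap Y=\emptyset$. So the elements of $\widehat F$ fixed by both $\chi$ and $\psi$ lie in $\Poly G$. They form a subgroup containing $s$, and hence $\Fix\chi\cap\Fix\psi\le D$. If $\Poly G=\widehat F$, this inclusion holds for all $k$ and $l$.

We take $k$, and then $l$, large enough that the numbers \eqref{affine} are non-zero and the estimates below apply. The terms $O(1)$ below are independent of $k$ and $l$.

\medskip
\textbf{Step 3: axes of elements of $B$.} Let $\rho$ be a non-linear active section in the hierarchy, and fix a map $o\colon G\to T$ with $o(ug)=\rho(u)o(g)$ for $u\in A$. We have
\[
o(g\chi)=\rho\bigl(ga\,\phi\,(ga)^{-1}\bigr)^k\,o(gaa').
\]
So, up to $O(1)$ at its ends, $[o(g),o(g\chi)]$ is a positively oriented segment of $L(ga)=L(g\chi a'^{-1})$, of length $k$ times the corresponding translation length. The analogous statement holds for $\psi$. The four segments from $o(g)$ to $o(g\chi^{\pm1})$ and $o(g\psi^{\pm1})$ therefore follow the four lines in \eqref{four}. By Lemma~\ref{axes} they overlap pairwise by $O(1)$.

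Let $q=|Q|$, so that $\chi^q,(\chi\psi)^q\in B$. Their images under $\rho$ are hyperbolic, with axes obtained by straightening the paths through
\[
\dots,o(\chi^{-1}),o(1),o(\chi),o(\chi^2),\dots\quad\text{and}\quad\dots,o(\psi^{-1}),o(1),o(\chi),o(\chi\psi),\dots .
\]
These axes are distinct. Their intersection $I_\rho$ is $[o(1),o(\chi)]$, up to $O(1)$ at its ends.

\medskip
\textbf{Step 4: conclusion.} By Step~3 and \eqref{affine}, $\rho(B)$ contains a hyperbolic element for every active $\rho$. Let $\rho,\sigma\in\Sigma$ be active, and suppose that $\rho$ and $\sigma'=x\sigma x^{-1}$ agree on $B$, where $x\in K$. By Lemma~\ref{descent}, it suffices to show that $\rho=\sigma'$. By Step~3, $\rho$ is linear exactly when $\rho(B)$ preserves a line, so both sections are linear or neither is.

If both are linear, then $\rho$ and $\sigma'$ preserve the same line. The difference of their translation homomorphisms is $h=t_\rho\pm t_\sigma$, and it vanishes on $B$. The argument of Step~1 applies to any non-zero homomorphism. So, when enlarging $\mathcal H$ and choosing $k,l$, we treat the non-zero $t_\rho\pm t_\sigma$ exactly as we treated the $t_\rho$, and none of them vanishes at $\gamma(\chi,\psi)$. Hence $h=0$, and $\rho=\sigma'$.

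If neither is linear, then $xI_\sigma=I_\rho$, with orientations. Comparing lengths, $\rho(a\phi a^{-1})$ and $\sigma'(a\phi a^{-1})$ have the same translation length. By Lemma~\ref{axes} they have the same oriented axis, so they are equal. Exchanging the roles of $\chi$ and $\psi$, the two sections also agree at $b\phi b^{-1}$. By (G4), $\sigma'=y\rho y^{-1}$ for some $y\in K$. Then $y$ preserves the distinct lines $L(a)$ and $L(b)$, so $y=1$ by Lemma~\ref{roots}(iii).
\end{proof}

It remains to deal with the finite group induced on $\Per G$.

\begin{lem}\label{halving}
Let $Q$ be a finite group of automorphisms of a finitely generated free group $P$, and let $d=\rank P-\rank\Fix Q$. Then $\Fix Q$ is the common fixed subgroup of at most $\lfloor\log_2(d+1)\rfloor$ elements of $Q$.
\end{lem}
\begin{proof}
Realise $Q$ as a group acting without inversions on a finite connected graph $\Gamma$ and fixing a base vertex \cite{Cu}. An element of $Q$ fixes an element of $P$ exactly when it fixes the corresponding reduced loop pointwise. Let $\Gamma_0$ be the component of the fixed subgraph of $Q$ containing the base vertex. If a component $C$ of $\Gamma\setminus\Gamma_0$ has first Betti number $b_C$ and is attached to $\Gamma_0$ by $e_C$ half-edges, then $d=\sum_C(e_C-1+b_C)$.

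Select all $e_C$ half-edges if $b_C>0$, and all but one of them if $b_C=0$. At most $d$ half-edges are selected, and every reduced based loop leaving $\Gamma_0$ crosses one. Their stabilisers are proper subgroups of $Q$. It suffices to find a set of the stated size contained in none of them.

Given a list of $j\ge1$ proper subgroups, an element of $Q$ lies on average in at most $j/2$ of them, while the identity lies in all. So some element lies in $j'<j/2$ of them, and then $j'+1\le(j+1)/2$. Choose this element and repeat with those $j'$ subgroups. After at most $\lfloor\log_2(d+1)\rfloor$ steps none remains.
\end{proof}

\begin{thm}\label{count}
Let $S\subseteq\Aut F_n$, let $r=\rank\Fix S$, and put
\[
k=\max\{2,\lfloor\log_2(n-r+1)\rfloor\}.
\]
There are $\chi_1,\dots,\chi_k\in\langle S\rangle$ with $\Fix S=\Fix\chi_1\cap\dots\cap\Fix\chi_k$. For each $n\ge2$ and $0\le r\le n-2$, the number $k$ cannot be reduced. If the members of $S$ are aperiodic, two elements suffice.
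\end{thm}
\begin{proof}
We may assume that $S$ is finite. Let $G=\langle S\rangle$ and $P=\Per G$, so that $\rank P\le n$. By Lemma~\ref{halving}, there are $\alpha_1,\dots,\alpha_k\in G$ whose common fixed subgroup in $P$ is $\Fix S$. Replace $\alpha_1,\alpha_2$ by the elements given by Theorem~\ref{two}. The common fixed subgroup in $F$ then lies in $P$, and so equals $\Fix S$. In the aperiodic case $P=\Fix S$, and we apply Theorem~\ref{two} with $\alpha=\beta=1$.

For optimality, write $F_n=F_r*F_d$, and let all automorphisms fix $F_r$. If $d=2$, let $S$ act on $F_2$ as its group of inner automorphisms. Then $\Fix S=F_r$, and every element of $S$ fixes more. If $d\ge3$, then $2^k-1\le d$. Assign to the basis elements $x_1,\dots,x_d$ of $F_d$ non-trivial characters $\epsilon_i\colon(\ZZ/2)^k\to\{\pm1\}$, using each at least once. Let $S=(\ZZ/2)^k$ act by $g(x_i)=x_i^{\epsilon_i(g)}$. Again $\Fix S=F_r$. Any $k-1$ elements of $S$ lie in the kernel of some $\epsilon_i$, and so all fix $x_i$.
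\end{proof}

\end{document}
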